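\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\thefootnote}{(\arabic{footnote})}

\title{A Direct Proof of the Energy Equality for Distributional $L^4$ Solutions to the Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galdi proved by duality that a distributional solution to the Navier--Stokes equations in $L^4(0,T;L^4(\R^3))$ with finite initial energy lies in the Leray--Hopf class, so that the energy equality follows from a theorem of Lions. We obtain both conclusions from a single energy computation, after convolving the solution with the Laplacian of a test function. No auxiliary problem is solved, and no result on the Stokes or heat equation is used.
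\end{abstract}

\section{Introduction}

The velocity $v$ and pressure $p$ of an incompressible fluid of unit viscosity filling the whole space are governed by
\begin{equation}\label{NS}
\begin{gathered}
\partial_tv+v\cdot\nabla v=\Delta v-\nabla p,\qquad \Div v=0\qquad\text{in }\R^3\times(0,T),\\
v(\cdot,0)=v_0 ,
\end{gathered}
\end{equation}
where $0<T<\infty$. Leray \cite{Leray} and Hopf \cite{Hopf} showed that each $v_0\in L^2_\sigma(\R^3)$ gives rise to a weak solution with\footnote{$L^2_\sigma$ consists of the fields in $L^2$ whose distributional divergence vanishes, and $\|\cdot\|_q$ is the norm of $L^q(\R^3)$.}
\begin{equation}\label{LH}
v\in L^\infty(0,T;L^2_\sigma(\R^3))\cap L^2(0,T;H^1(\R^3)).
\end{equation}
Their construction yields the energy balance
\begin{equation}\label{EE}
\|v(t)\|_2^2+2\int_0^t\|\nabla v\|_2^2=\|v_0\|_2^2
\end{equation}
only with ``$\le$'' in place of ``$=$''. By results of Lions \cite{Lions} and Prodi \cite{Prodi}, equality holds for those solutions in the class \eqref{LH} that satisfy
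\begin{equation}\label{H}
v\in L^4(0,T;L^4(\R^3)).
\end{equation}

Galdi \cite[Theorem 1.1]{Galdi} discovered that \eqref{LH} is itself a consequence of \eqref{H} and the equations. The purpose of this note is to give a short, self-contained proof of his theorem. Let $\mathcal D_T$ denote the set of solenoidal fields in $C_0^\infty(\R^3\times[0,T))$.

\begin{theorem}[Galdi]\label{main}
Let $v_0\in L^2_\sigma(\R^3)$. Suppose that $v$ satisfies \eqref{H}, that $\Div v=0$ in the sense of distributions, and that
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\R^3}v\cdot(\partial_t\varphi+\Delta\varphi+v\cdot\nabla\varphi)=-\int_{\R^3}v_0\cdot\varphi(0)
\qquad\text{for all }\varphi\in\mathcal D_T .
\end{equation}
Then $v$ is in the class \eqref{LH}. After a modification on a null set of times, $v\in C([0,T];L^2_\sigma(\R^3))$, $v(0)=v_0$, and \eqref{EE} holds for every $t\in[0,T]$.
\end{theorem}

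The proof in \cite{Galdi} constructs a field of finite energy from regularized Oseen problems and identifies it with $v$ by duality. It uses the Galerkin method on invading domains, maximal $L^{4/3}$ regularity and uniqueness for the Stokes system, a density lemma for $\mathcal D_T$, and finally Lions' theorem. Duality is also the method of the later paper \cite{Galdi2}, and of the extension by Berselli and Chiodaroli \cite{BC} to Shinbrot's range of exponents.

A shorter route starts from the classical observation that, under \eqref{H}, the convective term is the divergence of the square integrable tensor $v\otimes v$ and may be treated as a given force; see Sohr \cite[Section V.1.4]{Sohr}. One then needs the existence of a finite energy solution of the forced Stokes system. One also needs a uniqueness theorem in a class containing \eqref{H}, or else the passage from distributional to mild solutions, as in Fabes, Jones and Rivi\`ere \cite{FJR}.

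We keep the observation on $v\otimes v$ but dispense with the linear theory, and estimate $v$ itself. The obstacle to doing so is the pressure, on which nothing is assumed. Its Laplacian, however, is formally known: $\Delta p=-\partial_j\partial_l(v_jv_l)$. We therefore smooth the equations with a kernel of the form $\Delta\psi$, where $\psi\in C_0^\infty(\R^3)$. The pressure then turns into $\psi*\Delta p$, an explicit square integrable function. Although such kernels have integral zero, they can approximate the identity in $L^q(\R^3)$ for $1<q<\infty$. What remains is the usual energy computation with a cut-off. It requires only calculus, basic integration theory and, in the last lines, the embedding $H^1\subset L^4$. Lions' theorem is obtained along the way.

The individual devices are old. Our kernels are built from a truncated fundamental solution, a tool used for steady flow by Fujita \cite{Fujita}. Spatial smoothing of the energy balance is familiar from \cite{CET,DR}. Cut-offs are used in \cite{KTW,Jarrin} to show that solutions have finite energy, but there a local energy inequality is a hypothesis.

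\section{Proof of Theorem \ref{main}}

We write $L^{q,q}:=L^q(0,T;L^q(\R^3))$ and denote by $(\cdot,\cdot)$ the integral over $\R^3$ of the scalar product of two vector or tensor fields. Convolutions act in space only, and repeated indices are summed. By hypothesis, $v\otimes v\in L^{2,2}$ and $\Div v(t)=0$ for almost every $t$.

The energy computation is the content of the following lemma.

\begin{lemma}\label{lem}
Under the hypotheses of Theorem \ref{main}, let $\psi\in C_0^\infty(\R^3)$ and set
\[
u:=\Delta\psi*v,\qquad u_0:=\Delta\psi*v_0,\qquad G:=\Delta\psi*(v\otimes v).
\]
Then, after a modification on a null set of times, $u\in C([0,T];L^2_\sigma)$, $u(0)=u_0$, and for all $t\in[0,T]$
\begin{align}
\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2&\le\|u_0\|_2^2+\int_0^t\|G\|_2^2,\label{ineq}\\
\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2&=\|u_0\|_2^2+2\int_0^t(G,\nabla u).\label{id}
\end{align}
\end{lemma}

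\begin{proof}
Put $P:=-\partial_j\partial_l\psi*(v_jv_l)$. For almost every $t$, the fields $u$, $G$, $P$ are smooth in $x$ and $\Div u=0$. By Young's inequality, $u,\nabla u\in L^{4,4}$ and $G,P\in L^{2,2}$.

For $x\in\R^3$, $i\in\{1,2,3\}$ and $\theta\in C_0^\infty([0,T))$, the field
\[
\varphi(y,t):=\theta(t)\,\big(e_i\Delta\psi-\nabla\partial_i\psi\big)(x-y)
\]
belongs to $\mathcal D_T$. We insert it in \eqref{weak}. Its gradient part drops out of the linear terms, because $v$ and $v_0$ are solenoidal, and we are left with
\[
\int_0^T\big[\theta'u_i+\theta\,(\Delta u_i-\partial_lG_{il}-\partial_iP)\big](x,t)\,dt=-\theta(0)\,(u_0)_i(x).
\]
Since $\theta$ is arbitrary, for each $x$ and almost every $t$ we have
\begin{equation}\label{ode}
u(x,t)=u_0(x)+\int_0^t(\Delta u-\Div G-\nabla P)(x,s)\,ds .
\end{equation}
The integrand is continuous in $x$ and bounded by $c\,(\|v(s)\|_4+\|v(s)\|_4^2)$, so the right-hand side is continuous on $\R^3\times[0,T]$. By Fubini's theorem and continuity in $x$, the exceptional set of times can be taken independent of $x$. On that set we redefine $u$ by \eqref{ode}.

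Now $u(x,\cdot)$ is absolutely continuous, and the product rule gives
\begin{equation}\label{local}
\partial_t|u|^2+2|\nabla u|^2=2\,G:\nabla u+\Delta|u|^2-2\Div(Gu+Pu).
\end{equation}
Choose $\chi\in C_0^\infty(\R^3)$ with $0\le\chi\le1$ and $\chi(0)=1$, and let $\chi_R(x):=\chi(x/R)$. Integrating \eqref{local} against $\chi_R$, we find
\begin{equation}\label{cut}
\int_{\R^3}\chi_R|u(t)|^2+2\int_0^t\!\!\int_{\R^3}\chi_R|\nabla u|^2
=\int_{\R^3}\chi_R|u_0|^2+2\int_0^t(\chi_RG,\nabla u)+E_R(t),
\end{equation}
where all terms are finite and, by integration by parts and H\"older's inequality,
\[
|E_R(t)|\le\|\Delta\chi_R\|_2\int_0^T\|u\|_4^2+2\,\|\nabla\chi_R\|_4\int_0^T\big(\|G\|_2+\|P\|_2\big)\|u\|_4 .
\]
By scaling, $\|\Delta\chi_R\|_2=R^{-1/2}\|\Delta\chi\|_2$ and $\|\nabla\chi_R\|_4=R^{-1/4}\|\nabla\chi\|_4$. Hence $E_R(t)\to0$ as $R\to\infty$.

If we use $2\,G:\nabla u\le|G|^2+|\nabla u|^2$ in \eqref{cut} and let $R\to\infty$, Fatou's lemma yields \eqref{ineq}. In particular $u(t)\in L^2$ and $\nabla u\in L^{2,2}$, so dominated convergence in \eqref{cut} yields \eqref{id}. Finally, $u$ is continuous on $\R^3\times[0,T]$ and bounded in $L^2$, hence weakly continuous with values in $L^2_\sigma$. Its norm is continuous by \eqref{id}, and so it is strongly continuous.
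\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N\in C^\infty(\R^3)$ be any function equal to $-1/(4\pi|x|)$ for $|x|\ge1$. Then $k:=\Delta N$ has compact support, and $\int_{\R^3}k=1$ by the divergence theorem. For $n=1,2,\dots$ set
\[
\psi_n(x):=nN(nx)-n^{-1}N(x/n).
\]
The two terms cancel for $|x|\ge n$, so $\psi_n\in C_0^\infty(\R^3)$. Moreover,
\[
\Delta\psi_n(x)=n^3k(nx)-n^{-3}k(x/n).
\]
Let $1<q<\infty$. The first kernel on the right is an approximate identity. The second is bounded in $L^1$ and tends to zero in $L^q$. By Young's inequality, its convolution with $g$ tends to zero in $L^q$ for $g\in L^1\cap L^q$, and then by density for every $g\in L^q$. Thus
\begin{equation}\label{approx}
\Delta\psi_n*g\to g\quad\text{in }L^q,\qquad\text{for all }g\in L^q.
\end{equation}
By dominated convergence in time, the same is true in $L^{q,q}$.

Let $u^n$, $u^n_0$, $G^n$ be the fields of Lemma \ref{lem} for $\psi=\psi_n$. By \eqref{approx},
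\[
u^n\to v\ \text{ in }L^{4,4},\qquad u^n_0\to v_0\ \text{ in }L^2,\qquad G^n\to v\otimes v\ \text{ in }L^{2,2}.
\]
These fields depend linearly on $\psi$. Therefore \eqref{ineq}, applied with $\psi=\psi_n-\psi_m$, shows that $(u^n)$ is a Cauchy sequence in $C([0,T];L^2_\sigma)\cap L^2(0,T;H^1)$. Its limit agrees with $v$ almost everywhere, and we take it as the representative of $v$. This proves \eqref{LH}, the continuity in time, and $v(0)=v_0$.

Passing to the limit in \eqref{id}, we obtain, for every $t\in[0,T]$,
\[
\|v(t)\|_2^2+2\int_0^t\|\nabla v\|_2^2=\|v_0\|_2^2+2\int_0^t(v\cdot\nabla v,v).
\]
For almost every $s$, the field $v(s)$ is solenoidal and belongs to $H^1\subset L^4$. For such $s$,
\[
(v(s)\cdot\nabla w,w)=\tfrac12\,(v(s),\nabla|w|^2)=0\qquad\text{for all }w\in C_0^\infty(\R^3).
\]
Letting $w\to v(s)$ in $H^1$ gives $(v\cdot\nabla v,v)(s)=0$, and \eqref{EE} follows.
\end{proof}

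\begin{remark}
(a) The same approximation produces the pressure and the local energy equality. Since $\Delta P=-\partial_j\partial_lG_{jl}$, Plancherel's theorem gives $\|P\|_2\le\|G\|_2$. Taking $\psi=\psi_n-\psi_m$, we see that the functions $P^n$ converge in $L^{2,2}$ to some $p$. By \eqref{ode}, the pair $(v,p)$ solves \eqref{NS} in the sense of distributions. Passing to the limit in \eqref{local} and in the identity $2(u^n\otimes u^n):\nabla u^n=\Div(|u^n|^2u^n)$, we get, in the same sense,
\[
\partial_t|v|^2+2|\nabla v|^2=\Delta|v|^2-\Div\big((|v|^2+2p)\,v\big).
\]

(b) The supports of the kernels $\psi_n$ grow with $n$, so the argument is specific to the Cauchy problem, which is the setting of \cite[Theorem 1.1]{Galdi}. For domains with boundary and for other exponents we refer to the closing remark of \cite{Galdi} and to \cite{BC,Galdi2}.
\end{remark}

\end{document}
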